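# Theta characteristics and shortest T-joins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jensen and Len counted the even and odd theta characteristics of a Mumford curve that specialize to a given divisor class on its skeleton. We refine their theorem from parity to the exact value of $h^0$, and from divisor classes to divisors. Both are governed by shortest $T$-joins in a contraction of the skeleton. We obtain the liftable divisors and their multiplicities in every genus for generic edge lengths, the exact condition on the lengths under which the answer is forced, and the tropicalization of the theta-null divisor in the interior of every maximal cone of $M_g^{\rm trop}$.

## 1. Introduction

Let $k$ be a complete, algebraically closed field with a nontrivial valuation $\operatorname{val}=-\log|\cdot|$, valuation ring $R$, value group $\Lambda\subset\mathbb R$ and residue field $\kappa$. We assume $\operatorname{char}\kappa\ne2$.

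Let $X$ be a smooth projective curve of genus $g\ge2$ with stable reduction $C$. Its skeleton $\Gamma$ is the metric dual graph of $C$, with vertex genera $g(x)$. If these all vanish, $X$ is a *Mumford curve*. A *cycle* is a set of edges with even valence at every vertex; it may be disconnected. The order of a piecewise linear function at a point is the sum of its incoming slopes.

### Previous results

For a Mumford curve, Zharkov [Zh] showed that the theta characteristics of $\Gamma$ are distinct classes $L_\gamma$ indexed by the cycles $\gamma$. The class $L_\gamma$ is represented by $\frac12(K_\Gamma+\operatorname{div}d_\gamma)$, where $d_\gamma$ is the distance to $\gamma$, or to a point if $\gamma=0$.

Jensen and Len [JL] proved that each $L_\gamma$ has $2^g$ lifts to theta characteristics of $X$. The lifts of $L_0$ are non-effective. For $\gamma\neq0$, half of the lifts are even and half are odd. Caporaso, Melo and Pacini [CMP1, CMP2] extended this count to arbitrary reduction types.

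For $\gamma\ne0$, these theorems do not say whether an even lift is effective, nor which member of $|L_\gamma|$ comes from an odd lift. Finer lifting results are known for embedded curves of genus 3 [CJ, LM] and genus 4 [CLMR, CMR], where one counts lifts of tropical bitangent lines and tritangent planes. In any genus, in residue characteristic zero, Möller, Ulirsch and Werner [MUW] decide whether a tropical canonical divisor comes from a differential with prescribed orders of zeros on *some* curve. This does not determine what happens on a given curve, or with what multiplicity.

### New results

A theta characteristic $L$ on $X$ has a limit spin structure [Co], recalled in §3. It consists of a cycle $\gamma$ and a square root $\eta_v$ of the dualizing sheaf on each connected component $Y_v$ of the normalization of $C$ at the nodes outside $\gamma$. The indices $v$ are the vertices of the contracted graph $\Gamma/\gamma$. Put
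$$T=\{v: h^0(\eta_v)\text{ is odd}\}.$$
We call $(\gamma,T)$ the *type* of $L$. It is the spin graph of [CMP1], and $h^0(L)\equiv|T| \pmod 2$.

Let $S\subset\Gamma/\gamma$ be a finite set of even size. An *$S$-join* is a set of edges, after subdividing at $S$, whose points of odd valence are exactly those of $S$ (see [EJ]). Let $\nu(S)$ be the least length of an $S$-join.

When $|T|$ is odd, let $\pi:\Gamma\to\Gamma/\gamma$ be the contraction and define
$$\tau(x)=\nu\big(T\,\triangle\,\{\pi(x)\}\big),\qquad D_{\gamma,T}=\tfrac12\big(K_\Gamma+\operatorname{div}\tau\big).$$
The function $\tau$ is continuous, with slope $0$ on $\gamma$ and slopes $\pm1$ elsewhere. Orient $\gamma$ along Euler tours, and orient the rest of $\Gamma$ in the direction of increasing $\tau$. Then $D_{\gamma,T}=\sum_x(\operatorname{indeg}(x)-1+g(x))\,x$.

Call $(X,L)$ **standard** if

- $|T|$ is even and $h^0(L)=0$; or
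- $|T|$ is odd, $h^0(L)=1$, and the effective divisor of $L$ specializes to the divisor $D_{\gamma,T}$.

Say that $(\gamma,T)$ **has a tie** if

- $|T|$ is even and the shortest $T$-join is not unique; or
- $|T|$ is odd and the shortest $(T\triangle\{\pi(x)\})$-join is not unique for infinitely many $x\in\Gamma$.

Say that $\Gamma$ has *generic lengths* if distinct sets of edges have distinct total lengths.

We use a condition on $C$ alone, called *nondegeneracy* (Definition 2). It is mild:

**Proposition A.** *If $\Gamma$ is trivalent with all vertex genera zero, then $C$ is nondegenerate. For every stable graph, the nondegenerate curves contain a dense open subset of the corresponding stratum of $\overline{\mathcal M}_g$.*

**Theorem B.** *Suppose that $C$ is nondegenerate, and let $L$ have type $(\gamma,T)$.*

1. *If $(\gamma,T)$ has no tie, then $(X,L)$ is standard. This applies to every $L$ when $\Gamma$ has generic lengths.*
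2. *If $(\gamma,T)$ has a tie, then both standard and non-standard pairs occur with the same stable reduction, skeleton and type.*

In the setting of Jensen and Len this gives the following.

**Theorem C.** *Let $X$ be a Mumford curve whose skeleton has generic lengths. Suppose that $\Gamma$ is trivalent, or more generally that $C$ is nondegenerate. Let $\gamma\neq0$ be a cycle with $c$ connected components.*

1. *All $2^{g-1}$ even lifts of $L_\gamma$ have $h^0=0$, and all $2^{g-1}$ odd lifts have $h^0=1$.*
2. *The effective divisors of the odd lifts specialize to exactly $2^{c-1}$ distinct divisors on $\Gamma$. These are the $D_{\gamma,T}$, where $T$ is a set of components of $\gamma$ of odd size.*
3. *Each of these divisors has exactly $2^{g-c}$ such lifts.*

The next theorem has no genericity hypothesis.

**Theorem D.** *Let $\Gamma$ be a trivalent metric graph of genus $g$, with vertex genera zero and lengths in $\Lambda$. Some curve with skeleton $\Gamma$ has an effective even theta characteristic if and only if there are a cycle $\gamma$ and an even set $T$ of its components such that $\Gamma/\gamma$ has at least two shortest $T$-joins.*

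The counts of [JL] need only $\operatorname{char}k\neq2$. We do not treat residue characteristic $2$.

The proofs present $H^0(X,L)$ as the kernel of a skew-symmetric matrix of power series in the smoothing parameters of the nodes. Skew-symmetric presentations go back to Mumford [Mu] and Harris [Ha]. Our matrix is a nonarchimedean analogue of the sewing formula for the Szegő kernel of Tuite and Zuevsky [TZ]. The key new step is Proposition 7, which shows that the leading terms of its Pfaffian minors are indexed by shortest joins.

## 2. Roots on nodal curves

Let $Y$ be a connected projective nodal curve over an algebraically closed field of characteristic $\ne2$. A *root* is a line bundle $\eta$ with an isomorphism $\eta^2\cong\omega_Y$. Serre duality gives $\chi(\eta)=0$.

At a smooth point $p$, choose a formal coordinate $z$ and a generator $\sigma$ with $\sigma^2=dz$. A section with at most a simple pole has an expansion
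$$s=(a_pz^{-1}+b_p+\cdots)\sigma,\qquad \operatorname{Res}_p(ss')=a_pb'_p+b_pa'_p .$$
The condition $b_p=0$ is intrinsic. It says that $s$ vanishes at $p$, or that $s$ has a pole and $\operatorname{Res}_p s^2=0$. For a finite set $I$ of smooth points, put
$$N(I)=N_Y(I)=\{s\in H^0(\eta(I)): b_p(s)=0\text{ for all }p\in I\}.$$

**Lemma 1.** *Let $p\notin I$ be a smooth point.*

(a) *If some element of $N(I)$ is nonzero at $p$, then $N(I\cup p)=\{s\in N(I):s(p)=0\}$.*

(b) *By adding general points to $I$, one obtains a set $Q$ with $N(Q)=0$.*

(c) *$\dim N(I\cup p)=\dim N(I)\pm1$. Hence $\dim N(I)\equiv h^0(\eta)+|I|\pmod2$.*

*Proof.* (a) Let $s_0\in N(I)$ be nonzero at $p$, and let $s\in N(I\cup p)$. The residue theorem for $ss_0$ gives $a_p(s)=0$. Thus $s\in N(I)$ and $s(p)=0$. The reverse inclusion is clear.

(b) Apply (a) repeatedly.

(c) Choose $Q\supset I\cup p$ with $N(Q)=0$. The map $s\mapsto(b_q)_{q\in Q}$ on $H^0(\eta(Q))$ is injective, hence bijective by Riemann–Roch. So $a=Mb$ for a matrix $M$, which is skew-symmetric by the residue theorem. The space $N(I)$ is the kernel of the principal submatrix $M_{Q\setminus I}$. Deleting a row and the corresponding column of a skew-symmetric matrix changes its nullity by $\pm1$. ∎

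**Definition 2.** A pointed nodal curve $Y$ is *good* if, for every root and every set $I$ of marked points, $\dim N(I)\le1$ and no nonzero element of $N(I)$ vanishes at a node. A stable curve is *nondegenerate* if every connected component of every partial normalization, marked at the preimages of the normalized nodes, is good. The trivial partial normalization is included.

For good $Y$, Lemma 1 has two consequences.

- **(G1)** If $|I|\equiv h^0(\eta)$, then $N(I)=0$.
- **(G2)** If $|I|\not\equiv h^0(\eta)$, then $N(I\cup p)=0$ for a general point $p$ of any irreducible component.

For (G2), note that the generator of $N(I)$ vanishes identically on no component. Inserting an unmarked $\mathbb P^1$ at a node does not change $N(I)$, and it preserves goodness.

**Lemma 3.** *If every component of the normalization of $Y$ is rational with at most three special points, then $Y$ is good.*

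*Proof.* If a root exists, each component has an even number of node branches. So $Y$ is either $\mathbb P^1$ or a ring of rational curves, each carrying at most one mark.

On $\mathbb P^1$, put the marks at finite points $z_i$. Sections of $\eta(I)$ have the form $\sum_{i\in I}a_i(z-z_i)^{-1}\sqrt{dz}$. Thus $N(I)$ is the kernel of the skew matrix with off-diagonal entries $(z_i-z_j)^{-1}$. This matrix has size at most three, so its nullity is at most one.

On a component of a ring, put the nodes at $0,\infty$ and the mark, if any, at $1$. An element of $N(I)$ restricts to a multiple of
$$\frac{z+1}{z-1}\sqrt{\frac{dz}z}\qquad\text{or}\qquad\sqrt{\frac{dz}z},$$
according as the component does or does not meet $I$. Neither section vanishes at $0$ or $\infty$. So an element of $N(I)$ that vanishes at one node vanishes on the whole ring. ∎

## 3. Cutting the curve

We use the standard correspondence between semistable models and decompositions into discs and annuli [BL, BPR], together with rigid and formal GAGA.

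Take a semistable model of $X$. We still write $C$ for its special fibre, and $G$ for its dual graph. We may subdivide edges at $\Lambda$-rational points. For use in §6, we allow $X$ to be a connected nodal curve with a root $L$ throughout §§3–4.

The formal fibre of a smooth point of $C$ is an open unit disc, on which $dz$ generates the relative dualizing sheaf. The formal fibre of a node $e$, with half-edges $h,\bar h$, is an annulus with coordinates satisfying $z_hz_{\bar h}=t_e$. There the generator is $dz_h/z_h$, and the edge has length $\ell_e=\operatorname{val}t_e$. These generators have norm one for the model metric on $\omega_X$, which is unchanged by subdivision. A node of $X$ gives $t_e=0$, and its formal fibre is a pair of crossing discs.

The bundle $L$ is trivial on each disc or annulus: divide a rational section by a rational function of $z$. Every unit on an annulus has the form $cz^m(1+f)$ with $|f|<1$, and on a disc $m=0$. Since $\operatorname{char}\kappa\ne2$, the factor $c(1+f)$ is a square.

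Hence $L$ has a generator with $\sigma^2=dz$ on each disc. On each annulus it has a generator of exactly one of the two kinds
$$\sigma^2=dz/z,\qquad\qquad\sigma^2=dz.$$
Let $\gamma$ be the set of edges of the first kind, and $E$ the set of edges of the second kind. An edge with $t_e=0$ is of the first kind, since the signs on the two discs can be chosen to match.

Suppose for the moment that $X$ is smooth. For a nonzero rational section $s$ of $L$, put $F_s=-\log\|s^2\|$ on $\Gamma$. The slope formula for differentials [KRZ, §2] reads
$$2\operatorname{Trop}(\operatorname{div}s)=K_\Gamma+\operatorname{div}F_s.\tag{1}$$
The slopes of $F_s$ are even on $\gamma$ and odd elsewhere. Reducing (1) modulo $2$ shows that $\gamma$ is a cycle. For a Mumford curve, $(F_s-d_\gamma)/2$ has integer slopes, so $\operatorname{Trop}L=L_\gamma$.

Return to the general case. Subdivide so that $H=G/\gamma$, whose edge set is $E$, has no loops. Each vertex $v$ of $H$ gives a connected subcurve $Y_v\subset C$, marked by points $p_h$ for the half-edges $h$ of $H$ at $v$. Let $W_v\subset X^{\rm an}$ be the preimage of $Y_v$ under reduction. These open sets cover $X^{\rm an}$, and they overlap exactly in the annuli of $E$.

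For each half-edge $h$ at $v$, choose a generator $\sigma_h$ on its annulus with $\sigma_h^2=dz_h$. Glue the disc $|z_h|<1$ to $W_v$ along this annulus, and extend $L$ by declaring $\sigma_h$ to be a generator. This produces a proper curve $X_v$ with a root $L_v$, and a semistable model $\mathcal X_v$ with special fibre $Y_v$. If $X$ is nodal, perform this construction on the normalization and then identify the branches again.

**Lemma 4.** *$L_v$ extends to a line bundle $\mathcal L_v$ on $\mathcal X_v$ with $\mathcal L_v^2\cong\omega_{\mathcal X_v/R}$.*

*Proof.* Let $y\in Y_v$ be a closed point. Choose a formal affine neighbourhood $\mathfrak U$ on which $\omega$ has a generator $\xi$. The solutions of $\sigma^2=\xi$ in $L_v$ form an étale double cover $Z$ of the generic fibre of $\mathfrak U$, with involution $\iota$.

By the choice of generators above, $Z$ splits over the formal fibre of $y$. Formal fibres of a reduced equidimensional affinoid over $k$ are connected [Bo]. So $\iota$ fixes no point over $y$ in the canonical reduction of $Z$.

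Choose a power-bounded function $f$ on $Z$ whose reduction separates such a point from its conjugate. Then $(f-\iota^*f)\sigma$ descends to a section of $L_v$, whose square generates $\omega$ near $y$. Any two such sections differ by a unit on their overlap, so they define $\mathcal L_v$. ∎

Put $\eta_v=\mathcal L_v|_{Y_v}$. These are the roots in the introduction. Subdividing an edge of $\gamma$ pulls back $\eta_v$. Subdividing an edge of $E$ adds a twice-marked $\mathbb P^1$ with root $\mathcal O(-1)$. So the type does not depend on the subdivision. If the stable reduction is nondegenerate, all the $Y_v$ are good.

## 4. The Pfaffian

Choose a finite set $Q\subset X(k)$ whose points reduce to distinct smooth points of $C$, such that
$$N_{Y_v}(\bar Q_v)=0\quad\text{for all }v.$$
Here $Q_v=Q\cap W_v$, and a bar denotes reduction. By Lemma 1(b), $Q$ can be chosen to contain any prescribed points with distinct smooth reductions. By Lemma 1(c),
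$$|Q_v|\equiv h^0(\eta_v)\pmod 2.\tag{2}$$
For each $q\in Q$, choose a coordinate $z_q$ on its residue disc, centred at $q$, and a generator with $\sigma_q^2=dz_q$.

Let $\mathcal I_v$ consist of the points of $Q_v$ and the pairs $(h,n)$, where $h$ is a half-edge of $H$ at $v$ and $n\ge0$. For a section $s$ of $L(Q_v)$ on $W_v$, define sequences $\alpha(s),\beta(s)$ indexed by $\mathcal I_v$ through the expansions
$$s=\sum_{n\ge0}\big(\alpha_{h,n}z_h^{-n-1}+\beta_{h,n}z_h^n\big)\sigma_h,\qquad s=\big(\beta_qz_q^{-1}+\alpha_q+\cdots\big)\sigma_q .$$
Note that the roles of $\alpha$ and $\beta$ are exchanged at the points of $Q$.

**Lemma 5.** *The map $s\mapsto\alpha(s)$ identifies $H^0(W_v,L(Q_v))$ with the sequences satisfying*
$$|\alpha_{h,n}|\,r^{-n}\to0\quad\text{for all } r>|t_e|,\text{ where $e$ is the edge of }h.\tag{3}$$
*Moreover $\beta=S_v\alpha$ for a skew-symmetric matrix $S_v$ with entries in $R$. Its reduction gives the same relation for sections of $\eta_v(\bar Q_v)$ with arbitrary poles at the $p_h$.*

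*Proof.* Regard $p_h$ as the section $z_h=0$ of $\mathcal X_v$. Let $D=m\sum p_h+Q_v$ with $m\ge0$. The map
$$\alpha:H^0(\eta_v(\bar D))\to\kappa^{\deg D}$$
has kernel $N(\bar Q_v)=0$. By Riemann–Roch it is bijective, and $H^1(\eta_v(\bar D))=0$. By cohomology and base change, $\alpha:H^0(\mathcal L_v(D))\to R^{\deg D}$ is an isomorphism.

So for each $i\in\mathcal I_v$ there is a unique integral meromorphic section $s_i$ whose sequence $\alpha(s_i)$ is the $i$-th unit vector. Put $(S_v)_{ji}=\beta_j(s_i)\in R$. The residue theorem for $s_is_j$ gives $(S_v)_{ij}+(S_v)_{ji}=0$. The construction commutes with reduction.

Outside the discs $|z_h|<r$, the section $s_{h,n}$ has norm at most $r^{-n-1}$ as a section of $\mathcal L_v(Q_v)$. Thus, under (3), the sum $\sum\alpha_is_i$ converges on $W_v$. Its coordinates are $\alpha$ and $S_v\alpha$.

Conversely, every section $s$ on $W_v$ satisfies (3). The difference $s-\sum\alpha_i(s)s_i$ extends to a section of $L_v(Q_v)$ on $X_v$ with $\alpha=0$, so it vanishes. ∎

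Let $S=\bigoplus S_v$. On the annulus of $e\in E$ we have $dz_h=-t_ez_{\bar h}^{-2}dz_{\bar h}$. Hence
$$\sigma_h=u_hz_{\bar h}^{-1}\sigma_{\bar h},\qquad u_h^2=-t_e,\qquad u_{\bar h}=-u_h.$$
Comparing Laurent coefficients, sections on the $W_v$ glue exactly when
$$\alpha_{\bar h,n}=(-1)^nu_h^{2n+1}\beta_{h,n}\quad\text{for all }h,n.\tag{4}$$

Pick one half-edge $h$ of each $e\in E$ and write $u_e=u_h$, so that $\operatorname{val}u_e=\ell_e/2$. Let $U$ be the skew-symmetric matrix with entries $U_{(\bar h,n),(h,n)}=(-1)^nu_h^{2n+1}$ and all other entries zero. Define the finite matrix
$$A(u)=\Big(\sum_{j\ge0}S(US)^j\Big)_{Q\times Q}.$$
It is skew-symmetric. If the $u_e$ are regarded as variables, its entries lie in $R[[u_e:e\in E]]$.

For $\lambda\in(R^\times)^E$, we can glue the same pieces with $\lambda_eu_e$ in place of $u_e$, and $\lambda_e^2t_e$ in place of $t_e$. This gives a proper curve with a root, $(X_\lambda,L_\lambda)$. It has the same special fibre, skeleton, type and matrix $S$ as $(X,L)$, which is the case $\lambda=1$.

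**Lemma 6.** *For $P\subset Q$, the map $s\mapsto(\alpha_q(s))_{q\in Q\setminus P}$ gives an isomorphism*
$$N_{X_\lambda}(P)\cong\ker A(\lambda u)_{Q\setminus P}.$$
*In particular $H^0(L_\lambda)\cong\ker A(\lambda u)$, and $h^0(L_\lambda)\equiv|T|\pmod 2$.*

*Proof.* Let $\xi\in k^Q$, extended by zero. By Lemma 5 and (4), sections of $L_\lambda(Q)$ with $\alpha|_Q=\xi$ correspond to solutions of
$$\alpha=\xi+US\alpha$$
that satisfy (3). The operator $US$ has norm less than one on the Banach space of null sequences. So $\alpha=\sum_j(US)^j\xi$ is the unique solution in that space. It satisfies (3), because $|\alpha_{h,n}|\le\text{const}\cdot|t_e|^n$.

For this section, $\beta|_Q=A\xi$. It lies in $N(P)$ exactly when $\xi|_P=0$ and $\beta|_{Q\setminus P}=0$. The parity statement follows from (2). ∎

For $P\subset Q$, put
$$T_P=T\,\triangle\,\{v:|P_v|\text{ is odd}\}.$$
For $J\subset E$, let $J_v$ be the set of marks of $Y_v$ belonging to edges of $J$, and write $\lambda^J=\prod_{e\in J}\lambda_e$.

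**Proposition 7.** *Suppose that $|T_P|$ is even. Choose $\rho\in k$ of valuation $\nu(T_P)/2$. Then*
$$f_P(\lambda)=\rho^{-1}\operatorname{Pf}A(\lambda u)_{Q\setminus P}$$
*lies in the ring $R\langle\lambda\rangle$ of restricted power series. Its reduction has the form*
$$\Phi_P=\sum_{J\text{ a shortest }T_P\text{-join}}\varphi_J\,\lambda^J .$$
*The coefficient $\varphi_J$ is nonzero if and only if $N_{Y_v}(J_v\cup\bar P_v)=0$ for every $v$. The polynomial $\Phi_P$ depends on $S$ only through its reduction.*

*Proof.* Put $Q'=Q\setminus P$. By (2), $|Q'_v|$ is odd exactly for $v\in T_P$. Regard the $u_e$ as variables and write
$$\operatorname{Pf}A(u)_{Q'}=\sum_mc_mu^m,\qquad c_m\in R.$$

*Step 1: the monomials that occur.* Fix $v$. Let $\Delta$ be the diagonal matrix equal to $-1$ on $\mathcal I_v$ and $1$ elsewhere. Then $\Delta S\Delta=S$, while $\Delta U\Delta$ is obtained from $U$ by negating $u_e$ for the edges $e$ at $v$.

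This substitution therefore conjugates $A$ by $\Delta|_Q$, and multiplies the Pfaffian by $(-1)^{|Q'_v|}$. So $c_m\neq0$ implies
$$\sum_{e\ni v}m_e\equiv|Q'_v|\pmod 2\quad\text{for all }v.$$
In other words, $\{e:m_e\text{ is odd}\}$ is a $T_P$-join.

At the actual parameters, $\operatorname{val}u^m=\frac12\sum m_e\ell_e$. For the monomials that occur, this is at least $\nu(T_P)/2$. Equality holds exactly when $m$ is the indicator vector of a shortest $T_P$-join. Also $\operatorname{val}u^m\to\infty$ as $|m|\to\infty$. This proves that $f_P\in R\langle\lambda\rangle$ and that $\Phi_P$ has the stated form.

*Step 2: the coefficient of a shortest join.* Let $J$ be a shortest $T_P$-join, and let $c_J$ be the coefficient of $u^J$. To compute it, we may set $u_e=0$ for $e\notin J$. We may also discard the entries of $U$ with $n\ge1$, since they are divisible by some $u_e^3$.

Let $B$ be the set of indices $(h,0)$ belonging to edges of $J$. These changes replace $A_{Q'}$ by
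$$A'=S_{Q'Q'}+S_{Q'B}\,(U_{BB}^{-1}-S_{BB})^{-1}S_{BQ'} .$$
The Schur complement formula for Pfaffians gives
$$u^J\operatorname{Pf}\begin{pmatrix}S_{BB}-U_{BB}^{-1}&S_{BQ'}\\S_{Q'B}&S_{Q'Q'}\end{pmatrix}=\Big(u^J\operatorname{Pf}\big(S_{BB}-U_{BB}^{-1}\big)\Big)\cdot\operatorname{Pf}A'.$$

The matrix $U_{BB}^{-1}$ consists of $2\times2$ skew blocks with entries $\pm u_e^{-1}$. So the left side is a polynomial whose $u^J$-coefficient is $\operatorname{Pf}S_{B\cup Q'}$. The bracketed factor on the right is a polynomial with constant term $\pm1$.

No proper subset of $J$ is a $T_P$-join. By Step 1, no proper divisor of $u^J$ occurs in $\operatorname{Pf}A'$. Comparing coefficients of $u^J$ gives
$$c_J=\pm\operatorname{Pf}S_{B\cup Q'}.$$

Finally, $\varphi_J$ is the reduction of $c_Ju^J/\rho$, and $u^J/\rho$ is a unit. By Lemma 5, the kernel of $\bar S_{B\cup Q'}$ is $\bigoplus_vN_{Y_v}(J_v\cup\bar P_v)$. The remaining assertions follow. ∎

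**Lemma 8.** *If $\Phi_P$ has at least two monomials, then $\dim N_{X_\lambda}(P)\ge2$ for some $\lambda\in(R^\times)^E$.*

*Proof.* For a suitable edge $e$ we have $\Phi_P=a\lambda_e+b$, where $a$ and $b$ are nonzero polynomials in the other variables. Give those variables unit values at whose reductions $ab\neq0$. By Weierstrass preparation, $f_P$ then has a root $\lambda_e\in R$ reducing to $-b/a\neq0$. A singular skew matrix of even size has nullity at least two. Apply Lemma 6. ∎

## 5. Proof of Theorem B

Now $X$ is smooth and its stable reduction is nondegenerate.

### The even case

Take $P=\emptyset$. For any $T$-join $J$ we have $|J_v|\equiv h^0(\eta_v)$. By (G1), every shortest $T$-join occurs in $\Phi_\emptyset$ with nonzero coefficient. By Lemma 6, $h^0(L_\lambda)=0$ whenever $\Phi_\emptyset(\bar\lambda)\neq0$.

If there is no tie, then $\Phi_\emptyset$ is a monomial, so this applies to $\lambda=1$. If there is a tie, it applies to general $\bar\lambda$, while Lemma 8 gives another $\lambda$ with $h^0(L_\lambda)\ge2$.

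### The odd case

Let $\Sigma$ be a finite nonempty set of $\Lambda$-rational points of $\Gamma$. Subdivide so that they are vertices. For each $x\in\Sigma$, choose $p_x\in X(k)$ reducing to a general point of the component of $x$. Choose $Q$ to contain all the $p_x$, and write $\Phi_x=\Phi_{\{p_x\}}$.

Apply (G2) at $\pi(x)$ and (G1) at the other vertices. This shows that every shortest $(T\triangle\{\pi(x)\})$-join occurs in $\Phi_x$ with nonzero coefficient.

**Claim.** *If $\Phi_x(\bar\lambda)\neq0$ for all $x\in\Sigma$, then $H^0(L_\lambda)$ is spanned by one nonzero section $s$, and $F_s-\tau$ is constant on $\Sigma$.*

The matrix $A=A(\lambda u)$ has odd size. By Proposition 7,
$$\operatorname{val}\operatorname{Pf}A_{Q\setminus p_x}=\tau(x)/2\qquad(x\in\Sigma).$$
In particular, $A$ has corank one. Its kernel is spanned by the vector of signed Pfaffians $(\pm\operatorname{Pf}A_{Q\setminus q})_{q\in Q}$. Let $s$ be the corresponding section. The value of $s/\sigma_{p_x}$ at $p_x$ then has valuation $\tau(x)/2$.

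We check that $s$ has no zero in the residue disc of $p_x$. Let $p'$ be any $k$-point of this disc. Replace $p_x$ by $p'$ in $Q$, using the coordinate $z_{p_x}-z_{p_x}(p')$ and the same generator. This does not change the reduction of $S$, so it does not change $\Phi_x$. Hence $N_{X_\lambda}(\{p'\})=0$, and so $s(p')\neq0$.

Thus $\|s^2\|$ is constant on the disc, and by continuity it takes the same value at $x$. So $F_s(x)=\tau(x)$, which proves the Claim.

*If there is no tie,* the $\Lambda$-rational points with a unique shortest join are dense in $\Gamma$. For these points $\Phi_x$ is a monomial. Apply the Claim with $\lambda=1$ to any two of them. We get $h^0(L)=1$, and $F_s-\tau$ is constant on a dense set, hence on $\Gamma$. By (1), $\operatorname{Trop}(\operatorname{div}s)=D_{\gamma,T}$.

*Standard pairs always exist.* Cut the edges of the stable graph into segments on which $\tau$ is affine. Their endpoints can be taken $\Lambda$-rational, since $\Lambda$ is divisible. Let $\Sigma$ consist of the endpoints and midpoints of these segments. Choose $\bar\lambda$ outside the zeros of all the $\Phi_x$.

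By (1), $F_s$ is concave on each segment. By the Claim, it agrees with the affine function $\tau+\text{const}$ at both endpoints and at the midpoint. So they agree on the whole segment, and $(X_\lambda,L_\lambda)$ is standard.

*If there is a tie, non-standard pairs exist.* Along an open edge, the lengths of the finitely many joins are affine functions of $x$. So the shortest join fails to be unique on an entire interval. Choose a $\Lambda$-rational point $x$ in this interval, outside the support of $D_{\gamma,T}$.

Lemma 8 gives $\lambda$ with $\dim N_{X_\lambda}(\{p_x\})\ge2$. Some nonzero element of this space has no pole. It is a section of $L_\lambda$ vanishing at $p_x$, so its specialized divisor contains $x$. Therefore $(X_\lambda,L_\lambda)$ is not standard.

### Generic lengths give no ties

In the even case, distinct joins are distinct sets of edges, so they have distinct lengths. The same holds in the odd case when $\pi(x)$ is a vertex.

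Suppose that $x$ is interior to an edge outside $\gamma$. Every join contains exactly one of the two halves of this edge. Distinct joins containing the same half have distinct lengths. The lengths of two joins containing opposite halves have opposite slopes in $x$, so they agree at no more than one point. This completes the proof of Theorem B. ∎

## 6. Proof of Proposition A

The trivalent case follows from Lemma 3. For the general case we first prove:

$(*)$ *For a general stable pointed curve with a given dual graph and at least one mark, $\dim N(I)\le1$ for every root and every set $I$ of marks.*

Such curves are parametrized by a product of stacks $\mathcal M_{g_i,n_i}$, which is irreducible. Their roots form a finite étale cover of it, possibly empty, and $\dim N(I)$ is upper semicontinuous. So the condition is open. It suffices to find one curve satisfying it over an extension field of $\kappa$.

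In the closure of the stratum, choose a curve whose normalized components are all rational with three special points. Deform it over $\kappa[[t]]$, keeping the nodes of the given graph and smoothing the others with parameters $t,t^2,t^4,t^8,\dots$. Let $Y$ be the generic fibre over the completed algebraic closure of $\kappa((t))$. Apply §§3–4 to $Y$ and any root $\eta$.

Suppose that $|I|\equiv h^0(\eta)$. By Lemma 6, $|T_I|$ is even. The shortest $T_I$-join is unique, because the finite edge lengths have distinct subset sums. Its coefficient in $\Phi_I$ is nonzero by Lemma 3 and (G1). Hence $N_Y(I)=0$.

If $|I|$ has the other parity, add or remove one mark. Lemma 1(c) then gives $\dim N_Y(I)=1$. This proves $(*)$.

Now let $Y$ be a general stable pointed curve with any given dual graph. If $Y$ is smooth, add a general mark; then $(*)$ shows that $Y$ is good.

If $o$ is a node of $Y$, insert at $o$ a $\mathbb P^1$ carrying one new mark $p$. The resulting curve is general in its own stratum, and $N(I)$ is unchanged. So $\dim N(I)\le1$. An element of $N(I)$ vanishing at $o$ lies in both $N(I)$ and $N(I\cup p)$. By $(*)$ and Lemma 1(c), one of these two spaces is zero. Thus $Y$ is good.

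Finally, a stable curve has finitely many partial normalizations. If it is general in its stratum, then so are all their connected components. ∎

## 7. Proofs of Theorems C and D

Let $X$ be a Mumford curve. A vertex outside $\gamma$ has $Y_v=\mathbb P^1$ and $h^0(\eta_v)=0$. So $T$ is a set of components of $\gamma$. The next count is a standard consequence of the theory of limit spin structures (compare [Ha, Co, CMP1]), and we include a proof.

**Lemma 9.** *If $\gamma$ has $c$ components, then each set $T$ of components occurs for exactly $2^{g-c}$ lifts of $L_\gamma$.*

*Proof.* By [JL] there are $2^g$ lifts. For $e\in\gamma$, tensor with the line bundle defined by the $\pm1$ local system on $\Gamma$ that changes sign across $e$. This is an involution on the set of lifts. It reverses the gluing sign of one root $\eta_v$ at the node $e$, and it leaves the other roots unchanged.

Let $\eta'$ be the pullback of $\eta_v$ to the normalization at $e$, with branches $o_1,o_2$. Riemann–Roch gives
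$$h^0(\eta')-h^0(\eta'(-o_1-o_2))=1.$$
So the image of $H^0(\eta')$ in $\eta'|_{o_1}\oplus\eta'|_{o_2}$ is a line. By the residue theorem, this line is isotropic for $\operatorname{Res}_{o_1}s^2+\operatorname{Res}_{o_2}s^2$. The two isotropic lines are the graphs of the two gluings. Hence the two values of $h^0$ differ by one.

The involution therefore replaces $T$ by $T\triangle\{v\}$, and all $2^c$ sets occur equally often. ∎

*Proof of Theorem C.* By Theorem B(1) and Lemma 9, it remains to show that $D_{\gamma,T}$ determines $T$.

Let $Z$ be a component of $\gamma$, let $v=\pi(Z)$, and let $J$ be the unique shortest $(T\triangle\{v\})$-join. Move $x$ a small distance away from $Z$ along an edge outside $\gamma$. The shortest join for $x$ is the symmetric difference of $J$ with the segment traversed. So $\tau$ decreases exactly along the edges of $J$.

The indegree formula now gives
$$\deg\big(D_{\gamma,T}|_Z\big)=|E(Z)|-|V(Z)|+|J_v|.$$
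The number $|J_v|$ is even exactly when $v\in T$. Thus $T$ can be read off from $D_{\gamma,T}$. ∎

*Proof of Theorem D.* Every curve with skeleton $\Gamma$ has nondegenerate reduction. If no even type has a tie, Theorem B(1) shows that no even theta characteristic is effective.

Conversely, suppose that an even type $(\gamma,T)$ has a tie. Smoothing the nodal curve with dual graph $\Gamma$, with parameters of valuations $\ell_e$, gives a curve with skeleton $\Gamma$. By Lemma 9, it has a theta characteristic of type $(\gamma,T)$. Theorem B(2) then gives a curve with the same skeleton and an effective even theta characteristic. ∎

## 8. Examples

**Zharkov's representative.** Under the hypotheses of Theorem C, the divisor $\frac12(K_\Gamma+\operatorname{div}d_\gamma)$ comes from an effective divisor of a theta characteristic if and only if $\gamma$ is connected. If $\gamma$ is connected, then $\tau=d_\gamma$. Otherwise $d_\gamma$ vanishes on all components of $\gamma$, while genericity forces each $\tau$ to take distinct values on them.

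**Necklaces.** Join $m\ge 2$ two-edge circles in a ring, using edges of lengths $a_1,\dots,a_m$. The genus is $m+1$. Let $\gamma$ be the union of the circles. Then $\Gamma/\gamma$ is an $m$-gon, and each even $T$ has exactly two joins, which are complementary. So $L_\gamma$ has an effective even lift on some curve if and only if $\pm a_1\pm\cdots\pm a_m=0$ for some choice of signs. For $m=2$ this is the familiar hyperelliptic condition $a_1=a_2$ in genus 3.

**Trees with loops.** Let $\Gamma$ be obtained from a trivalent tree by attaching a loop at each leaf. Parity determines which tree edges lie in a join, so no type has a tie, whatever the lengths. The conclusions of Theorem C therefore hold for every curve with such a skeleton, in every genus.

## References

- [BL] S. Bosch, W. Lütkebohmert, *Stable reduction and uniformization of abelian varieties I*, Math. Ann. 270 (1985).
- [Bo] S. Bosch, *Eine bemerkenswerte Eigenschaft der formellen Fasern affinoider Räume*, Math. Ann. 229 (1977).
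- [BPR] M. Baker, S. Payne, J. Rabinoff, *On the structure of non-Archimedean analytic curves*, Contemp. Math. 605 (2013).
- [CJ] M. Chan, P. Jiradilok, *Theta characteristics of tropical $K_4$-curves*, arXiv:1503.05776.
- [CLMR] M. A. Cueto, Y. Len, H. Markwig, Y. Ren, *Tropical methods for building real space sextics with totally real tritangent planes*, arXiv:2512.24277.
- [CMP1] L. Caporaso, M. Melo, M. Pacini, *Tropicalizing the moduli space of spin curves*, arXiv:1902.07803.
- [CMP2] L. Caporaso, M. Melo, M. Pacini, *Theta-characteristics on tropical curves*, arXiv:2010.00894.
- [CMR] M. A. Cueto, H. Markwig, Y. Ren, *A lifting partition theorem for tropical tritangent classes to smooth space sextic curves*, arXiv:2605.19905.
- [Co] M. Cornalba, *Moduli of curves and theta-characteristics*, in Lectures on Riemann Surfaces, World Scientific, 1989.
- [EJ] J. Edmonds, E. L. Johnson, *Matching, Euler tours and the Chinese postman*, Math. Programming 5 (1973).
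- [Ha] J. Harris, *Theta-characteristics on algebraic curves*, Trans. Amer. Math. Soc. 271 (1982).
- [JL] D. Jensen, Y. Len, *Tropicalization of theta characteristics, double covers, and Prym varieties*, arXiv:1606.02282.
- [KRZ] E. Katz, J. Rabinoff, D. Zureick-Brown, *Uniform bounds for the number of rational points on curves of small Mordell–Weil rank*, Duke Math. J. 165 (2016).
- [LM] Y. Len, H. Markwig, *Lifting tropical bitangents*, J. Symbolic Comput. 96 (2020).
- [Mu] D. Mumford, *Theta characteristics of an algebraic curve*, Ann. Sci. École Norm. Sup. (4) 4 (1971).
- [MUW] M. Möller, M. Ulirsch, A. Werner, *Realizability of tropical canonical divisors*, arXiv:1710.06401.
- [TZ] M. P. Tuite, A. Zuevsky, *The Szegő kernel on a sewn Riemann surface*, arXiv:1002.4114.
- [Zh] I. Zharkov, *Tropical theta characteristics*, arXiv:0712.3205.
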